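\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{propo}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\f}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gl}{\mathfrak l}
\newcommand{\gn}{\mathfrak n}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\tr}{\operatorname{tr}}

\title[An optimal Shimura tower of Artin-Schreier type]{The Artin-Schreier tower of Beelen, Garcia and Stichtenoth is an optimal Shimura tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $y^2+y=x/(x^2+x+1)$ defines a tower of function fields over $\f_{2^s}$. Chara, Navarro and Toledano showed that its limit is at least $1/8$ for $s$ even. We prove that this limit is exactly $1$, so that the tower is optimal over $\f_4$, and that the tower is a reduction of a tower of Shimura curves over the cubic field of discriminant $316$. We deduce its Galois group and its zeta functions, and we lift its equation to one which gives an optimal tower in every characteristic.
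\end{abstract}

\maketitle

\section{Introduction}

When Beelen, Garcia and Stichtenoth \cite{BGS} listed the quadratic recursive towers of Artin-Schreier type over $\f_2$, they met one tower which had not been studied before. It is the tower $\HH=\{F_n\}_{n\ge0}$ given by
\begin{equation}\label{eqH}
y^2+y=\frac{x}{x^2+x+1},
\end{equation}
and they asked over which fields $\f_{2^s}$ it is asymptotically good. Chara, Navarro and Toledano \cite{CNT} proved that this happens if and only if $s$ is even. In that case they obtained the estimates $\gamma(\HH)\le4$, $\nu(\HH)\ge1/2$ and $\lambda(\HH)\ge1/8$ for the genus, the splitting rate and the limit. Our purpose is to find the true values and to explain where the tower comes from.

We will show that for every even $s$
\[\gamma(\HH)=\nu(\HH)=2\qquad\text{and}\qquad\lambda(\HH)=1.\]
In fact, over $\f_4$ we have $g(F_n)=2^{n+1}-7$ and $N(F_n)=2^{n+1}+8$ for $n\ge3$, and both $\HH$ and its Galois closure attain the Drinfeld-Vl\u adu\c t bound. We have not found these values in the literature. Their proof is elementary and starts from an identity of \cite{CNT}, so they may be known to specialists.

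Elkies \cite{E1} asked whether every optimal recursive tower is modular. Our main result answers this question for $\HH$. Let
\begin{equation}\label{eqw}
L=\Q(w),\qquad w^3-w^2-4w+2=0,
\end{equation}
be the totally real cubic field of discriminant $316$, in which $2=\gp\gq^2$. We prove that \emph{over $\f_2$ the field $F_n$ is the function field of the reduction modulo $\gp$ of the Shimura curve $X_0(\gq^{n+2})$ over $L$.} This determines the Galois group of the tower and expresses the zeta function of each $F_n$ in terms of Hilbert modular forms. We also compute the Shimura tower in characteristic zero. It is recursively defined by
\begin{equation}\label{eqlift}
y^2-y=\frac{(w+2c-1)(x-1)^2-cx}{c(x+1)^2+wx},
\end{equation}
where
\begin{equation}\label{eqc}
9c^2+(6w-4)c+w^2-2w+2=0.
\end{equation}
For every prime $p$, each solution $(w,c)$ of \eqref{eqw} and \eqref{eqc} in $\overline{\f}_p$ with $w\ne0$ gives an optimal tower over the quadratic extension of $\f_p(w)$. For $p=2$ the solution is $w=c=1$ and we recover \eqref{eqH}.

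The optimality of Shimura curves is due to Ihara \cite{I}. The recursive description of modular towers, and the idea of computing it from the elliptic points, are due to Elkies \cite{E1}. The explicit Shimura towers of \cite{E1} and of Hasegawa \cite{H} come from triangle groups and are tame. As far as we know, the wild optimal recursive towers identified so far come from Drinfeld modular curves (see \cite{E2} and the survey \cite{B}). The tower $\HH$ is wild and of Shimura type because its level and its prime of reduction are two different primes above $2$.

Section \ref{prel} collects the known results that we use. In Section \ref{limit} we compute the limit of $\HH$ (Theorem \ref{main1}). In Section \ref{modular} we prove that $\HH$ is a Shimura tower (Theorem \ref{main2}). No equation in characteristic zero is needed for this, because the projective line over $\f_2$ has so few automorphisms that only four equations are possible. Section \ref{lift} deals with \eqref{eqlift} and its reductions (Theorem \ref{main3}).

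\section{Preliminaries}\label{prel}

For function fields we follow \cite{S}. If $\mathcal F=\{F_n\}_{n\ge0}$ is a tower over $\f_q$, then $g(F_n)$ is the genus of $F_n$, $N(F_n)$ is its number of rational places, and
\[\gamma(\mathcal F)=\lim\frac{g(F_n)}{[F_n:F_0]},\qquad
\nu(\mathcal F)=\lim\frac{N(F_n)}{[F_n:F_0]},\qquad
\lambda(\mathcal F)=\lim\frac{N(F_n)}{g(F_n)}.\]
The Drinfeld-Vl\u adu\c t bound says that $\lambda(\mathcal F)\le\sqrt q-1$, and $\mathcal F$ is \emph{optimal} when equality holds. The tower is \emph{recursively defined} by an equation in $x,y$ if $F_n=\f_q(x_0,\dots,x_n)$ and each pair $(x_j,x_{j+1})$ satisfies the equation. Tsfasman's refinement \cite{T} of the Drinfeld-Vl\u adu\c t bound gives the following.

\begin{propo}\label{tsf}
If $\mathcal F$ is optimal over $\f_q$, then for each $r\ge2$ the number of places of degree $r$ of $F_n$ is $o(g(F_n))$. Hence $\lambda(\mathcal F)$ does not change under finite constant field extensions.
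\end{propo}

In characteristic two we put $\wp(u)=u^2+u$. Let $K$ be a local field of characteristic two with residue field $\f_4$ and let $a\in K$. If $a$ is integral with residue in $\f_2=\wp(\f_4)$, then $a\in\wp(K)$ by Hensel's lemma. If $a$ has a simple pole, then $K(\wp^{-1}a)/K$ is a ramified quadratic extension with different exponent $2$ (see \cite[Proposition 3.7.8]{S}).

The rest of this section is used only in Sections \ref{modular} and \ref{lift}.

\begin{propo}\label{quot}
Let $R$ be the ring of integers of a finite extension of $\Q_p$ and let $\Gamma$ be a finite group of automorphisms of a smooth projective curve $\XX$ over $R$. Then $\XX/\Gamma$ is a smooth projective curve over $R$. If the fibers of $\XX$ are geometrically connected of genus at least $2$, then $\XX\to\XX/\Gamma$ induces on the special fibers a Galois cover with group $\Gamma$.
\end{propo}

The first assertion is in \cite[Notes on Chapters 8 and 10]{KM}. The second one holds because the quotient map is flat of degree $|\Gamma|$ and $\Gamma$ acts faithfully on the special fiber \cite[Theorem 1.11]{DM}.

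Let now $L$ be a totally real cubic field of narrow class number one and discriminant $d_L$. Let $D$ be a quaternion algebra over $L$ which is split at all finite places and at exactly one real place. We use this place to embed $L$ in $\CC$. For a compact open subgroup $U$ of the group $\widehat D^\times$ of finite ideles of $D$, let $X_U$ be the canonical model over $L$ of the Shimura curve
\[D^\times\backslash\big((\CC\setminus\mathbb R)\times\widehat D^\times/U\big).\]
When $g^{-1}Ug\subseteq U'$, right translation by $g$ gives a finite morphism $X_U\to X_{U'}$ defined over $L$. If $U$ comes from an Eichler order of level $\gn$ we write $X_U=X_0(\gn)$. By strong approximation $X_0(\gn)$ is geometrically connected. The complex points of $X_0(1)$ are $\OO^1\backslash\mathfrak h$, where $\mathfrak h$ is the upper half plane and $\OO^1$ is the group of elements of norm one in a maximal order $\OO$. By Shimizu's formula (see \cite{V}) the area of this quotient is $2\pi\mu$, where
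\begin{equation}\label{area}
\mu=4(2\pi)^{-6}d_L^{3/2}\zeta_L(2).
\end{equation}
We need the good reduction theorem and the congruence relation, for which we refer to Carayol \cite{C} (see also Morita \cite{M}).

\begin{propo}\label{car}
Let $\gl$ be a prime of $L$ of norm $\ell$ and let $R$ be the valuation ring of $L_\gl$.
\begin{enumerate}[(i)]
\item If $U=GL_2(R)\times U^{\gl}$ with $U^\gl$ small enough, then $X_U$ has a smooth projective model $\XX_U$ over $R$. Right translations by ideles with trivial $\gl$-component extend to finite \'etale morphisms between these models.
\item If $\gl\nmid\gn$, the numerator of the zeta function of the reduction of $X_0(\gn)$ modulo $\gl$ is $\det(1-T_\gl Z+\ell Z^2)$, where $T_\gl$ is the Hecke operator on the regular differentials of $X_0(\gn)$.
\end{enumerate}
\end{propo}

\begin{cor}[Ihara \cite{I}]\label{ihara}
If $\gl\nmid\gn$ and $X_0(\gn)$ has genus $g$, then its reduction modulo $\gl$ has at least $(\ell-1)(g-1)$ points over $\f_{\ell^2}$.
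\end{cor}
\begin{proof}
We have $T_\gl^2=T'+\ell+1$, where $T'$ is an effective correspondence of bidegree $(\ell^2+\ell,\ell^2+\ell)$ which does not contain the diagonal. The Lefschetz formula over $\CC$ gives $\tr T'\le\ell^2+\ell$ on the regular differentials. Thus the number of points is $\ell^2+1-\tr(T_\gl^2-2\ell)\ge(\ell-1)(g-1)$.
\end{proof}

\section{The limit of the tower $\HH$}\label{limit}

In this section the constant field is $\f_4=\{0,1,\alpha,\alpha+1\}$ unless otherwise stated. We put $\Sigma=\f_4\cup\{\infty\}$, $A=\{\alpha,\alpha+1\}$ and
\[f(T)=\frac{T}{T^2+T+1},\qquad f^*(T)=\frac1{T^2+T+1},\qquad
\phi(T)=T+\frac1T+\frac1{T+1}+\alpha.\]
For $a,b\in\overline\f_2\cup\{\infty\}$ we write $a\to b$ if $b^2+b=f(a)$. The arrows with at least one end in $\Sigma$ are
\begin{equation}\label{arrows}
0\to0,\quad 0\to1,\quad\infty\to0,\quad\infty\to1,\quad 1\to\beta,\quad\beta\to\infty\qquad(\beta\in A),
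\end{equation}
and they have both ends in $\Sigma$. A place of $F_n$ can ramify in $F_{n+1}$ only if $x_n$ takes a value in $A$ there. Hence the place $P_a$ of $F_0$ at which $x_0=a$ is unramified in the tower if $a\notin\Sigma$.

\begin{lem}\label{ident}
Let $F=\f_4(x,y)$ be defined by \eqref{eqH}. Then $F=\f_4(y)(\wp^{-1}f^*(y))$ and
\[\phi(x)+f^*(x)\equiv\phi(y)+f(y)\pmod{\wp(F)}.\]
\end{lem}
\begin{proof}
We have $f^*(y)=1+x/(x+1)^2=\wp(\alpha+1/(x+1))$, which gives the first claim. It also gives the identity of \cite[Lemma 4.8]{CNT}, namely
\[f(y)+\wp\Big(\frac{y+1}{x+1}\Big)=y+\frac{y^2+y+x}{(x+1)^2}=y+f^*(x)+\frac1{x+1}.\]
Now add $\phi(y)=y+1/f(x)+\alpha=y+x+1+1/x+\alpha$ and use $1=\wp(\alpha)$.
\end{proof}

For $a\in\Sigma$ let $K(a)$ be the completion of $\f_4(x)$ at $x=a$, and consider its Galois extension
\[M(a)=K(a)\big(\wp^{-1}f(x),\ \wp^{-1}f^*(x),\ \wp^{-1}\phi(x)\big).\]
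There are two cases.
\begin{enumerate}[(a)]
\item If $a\in\{0,1,\infty\}$, then $f(a),f^*(a)\in\f_2$ and $\phi$ has a simple pole at $a$. So $f,f^*\in\wp(K(a))$, and $M(a)/K(a)$ is totally ramified of degree $2$ with different exponent $2$.
\item If $a\in A$, then $\phi(a)=a+1+\alpha\in\f_2$, while $f$, $f^*$ and $f+f^*$ have simple poles at $a$. So $\phi\in\wp(K(a))$, and $M(a)/K(a)$ is totally ramified of degree $4$. Its different exponent is $6$ by the conductor-discriminant formula.
\end{enumerate}
The next result says that these small fields contain all the completions of the tower above $\Sigma$.

\begin{propo}\label{local}
Let $n\ge1$, let $Q$ be a place of $F_n$, put $a_j=x_j(Q)$ and suppose that $a_0\in\Sigma$.
\begin{enumerate}[(i)]
\item The completion $F_{n,Q}$ is contained in $M(a_0)$. In particular $Q$ is rational.
\item We have $F_{n,Q}=M(a_0)$ if and only if $a_j\in A$ for some $0<j<n$.
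\item If $a_n\in A$ and $a_j\notin A$ for all $0<j<n$, then $Q$ ramifies in $F_{n+1}$ with different exponent $2$. Otherwise $Q$ splits in $F_{n+1}$.
\end{enumerate}
\end{propo}
\begin{proof}
All the $a_j$ lie in $\Sigma$. We work in a separable closure of $F_{n,Q}$. Let $K_j\cong K(a_j)$ be the closure of $\f_4(x_j)$ in $F_{n,Q}$ and let $M_j\cong M(a_j)$ be its extension defined above. Then $F_{n,Q}=K_0\cdots K_n$, and by Lemma \ref{ident}
\begin{equation}\label{edge}
K_jK_{j+1}=K_j(\wp^{-1}f(x_j))=K_{j+1}(\wp^{-1}f^*(x_{j+1})).
\end{equation}
Thus $M_j$ is the Artin-Schreier extension of $K_jK_{j+1}$ given by $\phi(x_j)$ and $f^*(x_j)$. By (a) and (b) one of these two elements lies in $\wp(K_j)$, so $M_j$ is also given by their sum alone. In the same way $M_{j+1}$ is the extension of $K_jK_{j+1}$ given by $\phi(x_{j+1})+f(x_{j+1})$. Lemma \ref{ident} now shows that $M_j=M_{j+1}$. Hence all the $M_j$ are the same field $M$, and (i) follows.

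Let $0<j<n$. If $a_j\in A$, then $K_{j-1}K_jK_{j+1}=M$ by \eqref{edge} and (b). If $a_j\notin A$, then $K_{j-1}K_j=K_j=K_jK_{j+1}$ by \eqref{edge} and (a). So when no such $a_j$ lies in $A$ we have $F_{n,Q}=K_{n-1}K_n$. This field has index $2$ in $M=M_n$, again by \eqref{edge}, (a) and (b). This proves (ii).

If $a_n\notin A$ or if $F_{n,Q}=M$, then $f(x_n)\in\wp(F_{n,Q})$ and $Q$ splits. In the remaining case $F_{n,Q}=K_n(\wp^{-1}f^*(x_n))$ and $F_{n,Q}(x_{n+1})=M$. By (b) this last extension is ramified, with different exponent $6-2\cdot2=2$.
\end{proof}

The exact values announced in the introduction now follow by counting paths.

\begin{teo}\label{main1}
Over $\f_4$ the pair $(g(F_n),N(F_n))$ equals $(0,5)$, $(1,8)$, $(3,14)$ for $n=0,1,2$, and
\[g(F_n)=2^{n+1}-7,\qquad N(F_n)=2^{n+1}+8\qquad\text{for } n\ge3.\]
In particular $\HH$ is optimal over $\f_4$. Over $\f_{2^s}$ with $s$ even, $\gamma(\HH)=\nu(\HH)=2$ and $\lambda(\HH)=1$.
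\end{teo}
\begin{proof}
Let $r_n$ be the number of places of $F_n$ which ramify in $F_{n+1}$. We have $r_0=2$, both different exponents are $2$, and the other three rational places of $F_0$ split. For $n\ge1$ consider the paths $a_0\to\dots\to a_n$ in \eqref{arrows} with $a_n\in A$ and $a_1,\dots,a_{n-1}\notin A$. Each of them comes from exactly one place of $F_n$. Indeed $(a_0,a_1)$ determines one place of $F_1$, and at each later step the place splits into two places which are distinguished by the value of the new variable. By Proposition \ref{local}, $r_n$ is the number of these paths.

Such a path has $a_{n-1}=1$, so $r_1=2$ and $r_2=4$. For $n\ge3$ it must have $a_j=0$ for $2\le j\le n-2$, and $(a_0,a_1)$ is one of $(0,0)$, $(\infty,0)$, $(\alpha,\infty)$, $(\alpha+1,\infty)$. Since there are two choices for $a_n$, we get $r_n=8$. In particular every step has degree $2$.

The rational places of $F_n$ are exactly those with $a_0\in\Sigma$. Proposition \ref{local} and the Hurwitz formula therefore give
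\[N(F_{n+1})=2N(F_n)-r_n,\qquad g(F_{n+1})=2g(F_n)-1+r_n,\]
and the formulas follow by induction. The last assertion follows from Proposition \ref{tsf}.
\end{proof}

\begin{cor}\label{closure}
Let $E_n$ be the Galois closure of $F_n/F_0$ over $\f_4$. Its full constant field is $\f_4$. For $n\ge4$ the extension $E_n/E_4$ is unramified, all rational places of $E_4$ split completely in it, and
\[N(E_n)=g(E_n)-1=2[E_n:F_0].\]
Thus $\{E_n\}$ also attains the Drinfeld-Vl\u adu\c t bound.
\end{cor}
\begin{proof}
The completion of $E_n$ above $P_a$, for $a\in\Sigma$, lies in $M(a)$ by Proposition \ref{local}(i). So $E_n$ has rational places. From every $a\in\Sigma$ one reaches $A$ in one, two or three steps, hence by Proposition \ref{local}(ii) this completion equals $M(a)$ for $n\ge4$. With $d=[E_n:F_0]$ we get $N(E_n)=3\cdot\frac d2+2\cdot\frac d4=2d$ and $2g(E_n)-2=-2d+3\cdot\frac d2\cdot2+2\cdot\frac d4\cdot6=4d$.
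\end{proof}

\section{The modularity of the tower $\HH$}\label{modular}

From now on $L$ is the field \eqref{eqw}.

\subsection{A tower of Shimura curves}

\begin{lem}\label{field}
The field $L$ is totally real and not Galois over $\Q$. It has discriminant $316$, ring of integers $\Z[w]$ and narrow class number one. The ideals $\gp=(w-1)$ and $\gq=(w)=(w-2)$ have norm $2$, and $2=\gp\gq^2$. Moreover $L_\gq=\Q_2(\sqrt{-1})$, and the number $\mu$ in \eqref{area} satisfies $\mu<1$.
\end{lem}
\begin{proof}
The polynomial $\chi(T)=T^3-T^2-4T+2$ is irreducible modulo $3$ and has discriminant $316=4\cdot79$. As $79\equiv3\pmod4$ is not a discriminant, $d_L=316$. We have $\chi\equiv T^2(T+1)\pmod2$, $\chi(0)=2$ and $\chi(1)=\chi(2)=\chi(-2)=-2$. So $2=\gp\gq^2$, and each of $w,w-2,w+2$ generates $\gq$. The Minkowski bound is less than $4$, hence the class number is one.

The roots of $\chi$ lie in $(-2,0)$, $(0,1)$ and $(2,3)$. The units $w/(w+2)$, $(w-2)/(w+2)$ and $-1$ then have signs $(-,+,+)$, $(-,-,+)$ and $(-,-,-)$, so the narrow class number is one too. Since $L_\gp=\Q_2$ and $-79\equiv1\pmod8$, we have $L_\gq=\Q_2(\sqrt{79})=\Q_2(\sqrt{-1})$. Finally
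\[\zeta_L(2)\le\Big(\frac43\Big)^2\,\frac{729}{728}\prod_{p\ge5}(1-p^{-2})^{-3}=\frac{16}9\cdot\frac{729}{728}\Big(\frac{\pi^2}9\Big)^3<2.35,\]
and $4(2\pi)^{-6}316^{3/2}<0.37$.
\end{proof}

Let $D$ be as in Section \ref{prel}. Since $D$ is ramified only at real places, it contains an element $\iota$ with $\iota^2=-1$, and we choose the maximal order $\OO$ so that $\iota\in\OO$. We put
\[Y_m=X_0(\gq^m),\qquad m\ge0.\]
Let $\mathcal T$ be the Bruhat-Tits tree of $G=PGL_2(L_\gq)$, in which every vertex has three neighbors. An \emph{$m$-path} is a sequence $(v_0,\dots,v_m)$ of distinct vertices, each adjacent to the next. Let $\Delta$ be the group of units of $\OO[1/w]$ with totally positive norm, modulo scalars. By strong approximation and Lemma \ref{field}, $\Delta$ is transitive on $m$-paths, its vertex stabilizers are conjugate to $\OO^1/\{\pm1\}$, and
\[Y_m(\CC)=\Delta\backslash\big(\mathfrak h\times\{m\text{-paths}\}\big).\]
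A $G$-equivariant map from $m$-paths to $m'$-paths is a right translation at $\gq$, so it induces a morphism $Y_m\to Y_{m'}$ over $L$. We call these the \emph{natural morphisms}. Examples are
\[\psi(v_0,v_1,v_2)=(v_0,v_1),\qquad J(v_0,v_1)=v_1,\qquad W(v_0,v_1)=(v_1,v_0).\]
A $2$-path is the same as a vertex together with an ordering of its three neighbors. Hence $J\psi\colon Y_2\to Y_0$ is a Galois cover with group $S_3=\langle\sigma,\rho\rangle$, where $\sigma$ replaces $v_2$ by the third neighbor of $v_1$ and $\rho$ exchanges $v_0$ and $v_2$. The map $\psi$ is the quotient by $\sigma$, and
\begin{equation}\label{shift}
\psi(v_1,v_2,v_3)=W\psi\rho(v_0,v_1,v_2).
\end{equation}

The Shimura curves of small genus have been listed by Voight \cite{V}. We give a direct proof of the next lemma because its second part will be needed in Section \ref{lift}.

\begin{lem}\label{genus0}
The curve $Y_2$ has genus zero. If $b_1,b_2\in Y_1(\CC)$ are the branch points of $\psi$, there are points $r,\eta\in Y_1(\CC)$ such that $\{Wb_1,Wb_2,r\}$ and $\{Wr,\eta,W\eta\}$ are fibers of $J$, each consisting of three distinct points.
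\end{lem}
\begin{proof}
Let $\tau\in\mathfrak h$ be the fixed point of $\iota$. Its stabilizer $\Delta_\tau$ lies in $L(\iota)^\times/L^\times$. As $\sqrt{-1}\in L_\gq$, this group is diagonalizable over $L_\gq$, so it acts by translations on a line $\Lambda\subset\mathcal T$. The ratio of the eigenvalues of $\iota$ is $-1$, and $v_\gq(2)=2$. Hence the subtree $\mathcal N$ fixed by $\iota$ consists of the vertices at distance at most $2$ from $\Lambda$. Over each vertex $v$ of $\Lambda$ it has four vertices: $v$ itself, one neighbor $v'\notin\Lambda$ of $v$, and two leaves adjacent to $v'$.

The kernel of the action of $\Delta_\tau$ on $\Lambda$ contains $\iota$ and is conjugate to a finite cyclic subgroup of $\OO^1/\{\pm1\}$. Such a subgroup has order at most $3$, because $\Q$ is the only subfield of $L$ which is abelian over $\Q$. So the kernel is $\langle\iota\rangle$. Let $d\Z$, with $d\ge0$, be the group of translation lengths of $\Delta_\tau$.

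Distinct $\Delta_\tau$-orbits of $m$-paths give, together with $\tau$, distinct points of $Y_m$. For paths in $\mathcal N$ these are elliptic points of order $2$. There are only finitely many of them, so $d\ge1$. Each of $v$ and $v'$ is the middle vertex of six $2$-paths in $\mathcal N$, so $Y_2$ has at least $12d$ elliptic points. The Gauss-Bonnet formula gives
\[2g(Y_2)-2+6d\le6\mu<6.\]
Therefore $d=1$ and $g(Y_2)=0$.

It follows that $\psi$ has exactly two branch points. They are given by the two edges going from $v'$ to a leaf, since $\iota$ exchanges the two continuations of such an edge. Let $r$ be the point given by $(v,v')$, and let $\eta$ be the point given by an edge of $\Lambda$ ending at $v$. As $d=1$, the other edge of $\Lambda$ ending at $v$ gives $W\eta$. The fibers in the statement are given by the edges ending at $v'$ and at $v$. The three points in each fiber are distinct because $\Delta_\tau/\langle\iota\rangle$ acts freely on the vertices of $\mathcal N$.
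\end{proof}

A \emph{standard coordinate} on $Y_2$, or on a model or a reduction of it, is an isomorphism $x$ onto $\PP^1$ in which
\[\sigma(x)=1-x\qquad\text{and}\qquad\rho(x)=x/(x-1).\]
Then $t=x^2-x$ is a coordinate on $Y_1$, the map $\psi\rho$ is $t=x/(x-1)^2$, and $W$ is a fractional linear transformation of $t$. By \eqref{shift}, the values $x,y$ of the coordinate at two consecutive $2$-paths satisfy
\begin{equation}\label{rec}
y^2-y=W\Big(\frac{x}{(x-1)^2}\Big).
\end{equation}
This is the recursion of Elkies \cite{E1}. We have to check that it survives reduction, even at $\gp$, where the covers become wild.

\begin{propo}\label{red}
Let $\gl\ne\gq$ be a prime of $L$ and let $R$ be the valuation ring of $L_\gl$. The curves $Y_m$ have smooth projective models $\YY_m$ over $R$ to which the natural morphisms extend, and $\YY_1=\YY_2/\langle\sigma\rangle$. The special fibers $\overline Y_m$ are geometrically connected and satisfy the following.
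\begin{enumerate}[(i)]
\item The group $S_3$ acts faithfully on $\overline Y_2$.
\item The cover $\overline Y_{n+2}\to\overline Y_2$ given by $(v_0,v_1,v_2)$ is separable of degree $2^n$ and has the same geometric monodromy as $Y_{n+2}\to Y_2$. Its ramification indices are bounded independently of $n$.
\item Let $x$ be a standard coordinate on $\overline Y_2$ over an algebraic extension $k$ of the residue field, and let $x_j$ be its pullback by $(v_j,v_{j+1},v_{j+2})$. Then $k(\overline Y_{n+2})=k(x_0,\dots,x_n)$, and each pair $(x_j,x_{j+1})$ satisfies \eqref{rec}.
\end{enumerate}
\end{propo}
\begin{proof}
Fix a ray $(v_0,v_1,\dots)$ in $\mathcal T$. Write $Y_m=X_{U_m}$, where $U_m$ corresponds to $(v_0,\dots,v_m)$ for $m\ge1$ and $U_0$ corresponds to $v_1$. Choose $U\subseteq U_m$ as in Proposition \ref{car}(i), normal in $U_0$, and so small that the geometric components of $X_U$ have genus at least $2$. Put $\YY_m=\XX_U/U_m$. This model is smooth by Proposition \ref{quot}. It does not depend on $U$, so the natural morphisms extend to finite morphisms of the models, which are flat because the models are regular. The special fiber of $\YY_m$ is geometrically connected because the generic one is.

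After a finite unramified extension of $R$ the connected components of $\XX_U$ have geometrically connected fibers. Let $\XX$ be one of them. For $j\le m$ we have $\YY_j=\XX/\Gamma_j$, where $\Gamma_j$ is the group of automorphisms of $\XX$ induced by its stabilizer in $U_j$. By Proposition \ref{quot}, on both fibers $\XX\to\YY_0$ is a Galois cover with group $\Gamma_0$, and $\YY_j$ corresponds to the subgroup $\Gamma_j$. This proves (i) and the first part of (ii). Now fix one small group $U'\subseteq U_2$ and take $U\subseteq U'$. Since $\XX_U\to\XX_{U'}$ is \'etale, the ramification indices in (ii) are at most the degree of $\XX_{U'}\to\YY_2$.

For (iii), the identity \eqref{shift} holds on the models, and this gives \eqref{rec}. Replacing $v_{n+2}$ by the other possible last vertex defines an automorphism of $\overline Y_{n+2}$ over $\overline Y_{n+1}$, which sends $x_n$ to $1-x_n\ne x_n$. As $\overline Y_{n+2}\to\overline Y_{n+1}$ has degree $2$, we get $k(\overline Y_{n+2})=k(\overline Y_{n+1})(x_n)$, and we conclude by induction.
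\end{proof}

\subsection{The reduction modulo $\gp$}

We come to the main result of the paper.

\begin{teo}\label{main2}
Over $\f_2$, the tower $\HH=\{F_n\}_{n\ge0}$ is isomorphic to the tower of function fields of the reductions modulo $\gp$ of the Shimura curves $X_0(\gq^{n+2})$, $n\ge0$.
\end{teo}
\begin{proof}
We apply Proposition \ref{red} with $\gl=\gp$. By Lemma \ref{genus0}, $\overline Y_2$ is a curve of genus zero over $\f_2$, hence a projective line. The faithful action of $S_3$ identifies $S_3$ with $PGL_2(\f_2)$. All automorphisms of $S_3$ are inner, so $\overline Y_2$ has a standard coordinate over $\f_2$. The reduced tower is then recursively defined by \eqref{rec}, where $W\in PGL_2(\f_2)$ and $W^2=1$. Thus $W(t)$ is one of
\[t,\qquad t+1,\qquad 1/t,\qquad t/(t+1).\]
In the first two cases \eqref{rec} says that $\wp(y+x/(x+1))\in\f_2$. Then $x_1\in\f_4(x_0)$, which contradicts parts (ii) and (iii) of Proposition \ref{red} for $k=\f_4$.

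In the third case \eqref{rec} is $y^2+y=x+1/x$. A simple pole of $x_j$ in $\f_2(x_0,\dots,x_j)$ then ramifies in the next step and becomes a simple pole of $x_{j+1}$. So the pole of $x_0$ is totally ramified in the whole tower, which contradicts Proposition \ref{red}(ii).

Therefore $W(t)=t/(t+1)$, and \eqref{rec} is the equation \eqref{eqH}.
\end{proof}

\begin{cor}\label{group}
\begin{enumerate}[(i)]
\item The numerator of the zeta function of $F_n$ over $\f_2$ is $\det(1-T_\gp Z+2Z^2)$, where $T_\gp$ acts on the Hilbert cusp forms over $L$ of parallel weight $2$ and level $\Gamma_0(\gq^{n+2})$.
\item With $E_n$ as in Corollary \ref{closure}, the Galois group of $\bigcup_nE_n$ over $\f_4(x_0)$ is
\[\mathcal G=\left\{\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}\in SL_2(\Z_2[\sqrt{-1}]):\ a_{21}\equiv0\bmod 2\right\}\Big/\{\pm1\}.\]
It permutes the embeddings of $F_n$ over $F_0$ as it permutes the $(n+2)$-paths which extend the $2$-path fixed by $\mathcal G$.
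\end{enumerate}
\end{cor}
\begin{proof}
Part (i) follows from Proposition \ref{car}(ii) and the Jacquet-Langlands correspondence \cite{JL}, since $D$ is split at all finite places. For (ii), the constant field of $E_n$ is $\f_4$, so its Galois group is the geometric monodromy group. By Proposition \ref{red}(ii) we may compute this group over $\CC$. There it is given by the stabilizer in $\Delta$ of a $2$-path, acting on the extensions of that path. This stabilizer is dense in $\mathcal G$ by strong approximation. The action of $\mathcal G$ on all the extensions is faithful, because an element of $G$ which fixes three ends of $\mathcal T$ is trivial.
\end{proof}

For $s$ odd, $N(F_n)$ is constant for $n\ge1$ by \cite[Theorem 4.2]{CNT}. The group $\mathcal G$ gives the counterpart of this result for $s$ even.

\begin{cor}\label{evens}
For each even $s$ there is an integer $c_s\ge0$ such that, over $\f_{2^s}$, we have $N(F_n)=2^{n+1}+8+c_s$ for all large $n$.
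\end{cor}
\begin{proof}
For $n\ge3$ the places above $\Sigma$ contribute $2^{n+1}+8$. Let $a\in\f_{2^s}\setminus\f_4$ and let $\theta\in\mathcal G$ be a Frobenius element of the unramified place $P_a$. The rational places of $F_n$ above $P_a$ correspond to those $(n+2)$-paths in Corollary \ref{group}(ii) which are fixed by $\theta$. We show that their number is eventually constant.

If it is not eventually zero, then $\theta$ fixes a ray extending the given $2$-path, so $\theta$ is triangularizable. If its eigenvalues are distinct, the fixed vertices are those within a certain distance of a line, and the claim follows. Otherwise $\theta$ is unipotent, and it fixes balls of arbitrarily large radius centered on the ray. Then for every $d$ there is a rational place $Q$ of some $F_n$ above $P_a$ which splits completely in $F_{n+d}$. This means that $P_b$ splits completely in $F_d$, where $b=x_n(Q)\in\f_{2^s}\setminus\f_4$. There are finitely many possible $b$, so one such $P_b$ splits completely in $\HH$. This gives $\nu(\HH)\ge3$, contrary to Theorem \ref{main1}.
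\end{proof}

\section{The tower $\HH$ in other characteristics}\label{lift}

We first find $W$ in characteristic zero.

\begin{propo}\label{W}
Let $x$ be a standard coordinate on $Y_2$ over a field $k\supseteq L$ and let $t=x^2-x$. There is a root $c\in k$ of \eqref{eqc} such that
\begin{equation}\label{eqW}
W(t)=\frac{-ct+w+2c-1}{(w+4c)t+c}.
\end{equation}
The matrix of \eqref{eqW} has determinant $2-w$, and \eqref{rec} is the equation \eqref{eqlift}. The function $(x-2)/(2x-1)$ is also a standard coordinate, and it gives the other root of \eqref{eqc}.
\end{propo}
\begin{proof}
Replacing $k$ by a finitely generated subfield, we may assume that $k\subseteq\CC$. Put $z=(2t-1)/(t+1)$. The function $z^3-3z=2-27t^2/(t+1)^3$ has degree $6$ in $x$ and is invariant under $S_3$, so we can take $J=z^3-3z$. The branch points $t=\infty,-1/4$ of $\psi$ are $z=2,-2$, and $z=\infty$ is the only point where $J$ is totally ramified. These properties determine $z$ up to sign. Hence every automorphism of $\CC$ over $L$ sends $z$ to $\pm z$.

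We identify the points of $Y_1$ with their $z$-coordinates and put $r'=W(r)$. The six points in the two fibers of Lemma \ref{genus0} are finite, and
\begin{align}
W(2)+W(-2)&=-r, & W(2)W(-2)&=r^2-3,\label{fib1}\\
\eta+W(\eta)&=-r', & \eta\,W(\eta)&=r'^2-3.\label{fib2}
\end{align}
The involution $W$ is not trivial, as $W(\eta)\ne\eta$. If $W(z)=C-z$ for a constant $C$, then \eqref{fib1} gives $r=-2C$ and $3C^2=-1$, while \eqref{fib2} gives $C=-3C$. This is impossible. Therefore the graph of $W$ has an equation
\begin{equation}\label{graph}
zz'+B(z+z')+C=0,\qquad B,C\in k,\quad B^2\ne C.
\end{equation}
Changing the sign of $z$ changes $(B,C)$ into $(-B,C)$. Since $W$ is defined over $L$, we get $B^2,C\in L$.

Put $\delta=B^2-4$ and $\varepsilon=C-4$. We have $\delta\ne0$ because $W(\pm2)$ are finite. The equations \eqref{fib1} become
\[r=2B\varepsilon/\delta,\qquad r^2=(\varepsilon^2+8\varepsilon-\delta)/\delta.\]
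Eliminating $r$ we find $(\delta-4\varepsilon)^2=-3\delta\varepsilon^2$. So $\varepsilon\ne0$, and the element $u=(\delta-4\varepsilon)/(3\varepsilon)$ of $L$ satisfies $\delta=-3u^2=\varepsilon(3u+4)$. Hence
\[B^2=4-3u^2,\qquad C=4-\frac{3u^2}{3u+4},\qquad r=\frac{2B}{3u+4},\qquad r'=\frac{3u^2-4u-8}{B(u+2)}.\]
Here $B(u+2)\ne0$, because $r'$ is finite and $r+B=3B(u+2)/(3u+4)$. By \eqref{fib2} and \eqref{graph} we have $r'^2-Br'+C-3=0$. Multiplied by $(4-3u^2)(u+2)^2(3u+4)$, this reads
\begin{align*}
0&=(3u+4)(3u^2-4u-8)(3u^3+9u^2-8u-16)+(4-3u^2)(u+2)^2(4+3u-3u^2)\\
&=36\,(u+1)(u^2-2)(u^3+2u^2-6u-8).
\end{align*}
If $u=-1$ then $B^2=C=1$, which is excluded. Also $u^2\ne2$, since $u$ lies in a cubic field. Thus $u^2(u+2)=2(3u+4)$, which says that $2/(u+2)$ is a root of $T^3-T^2-4T+2$. The only root in $L$ is $w$. So $u=2+w-w^2$, $u^2=6-2w$ and
\[B^2=6w-14,\qquad C=4-3w.\]
Define $c$ by $B=9c+3w-2$. Then $B^2=6w-14$ is the equation \eqref{eqc}. In the coordinate $t$, the equation \eqref{graph} is
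\[(4+4B+C)tt'+(B+C-2)(t+t')+1-2B+C=0.\]
After division by $9$ it becomes $(w+4c)tt'+c(t+t')+1-w-2c=0$, which is \eqref{eqW}. The determinant is $-c^2-(w+2c-1)(w+4c)=2-w$ by \eqref{eqc}. Substituting $t=x/(x-1)^2$ in \eqref{eqW} gives \eqref{eqlift}.

Finally, the transformation $(x-2)/(2x-1)$ commutes with $\sigma$ and $\rho$, and it exchanges $x=\infty$ and $x=1/2$. So it changes the signs of $z$ and $B$.
\end{proof}

We can now extend the optimality of $\HH$ to every characteristic.

\begin{teo}\label{main3}
Let $p$ be any prime and let $(w_0,c_0)\in\overline\f_p^{\,2}$ be a solution of \eqref{eqw} and \eqref{eqc} with $w_0\ne0$. Let $\ell$ be the cardinality of $\f_p(w_0)$. Then \eqref{eqlift}, with $(w,c)=(w_0,c_0)$, recursively defines a tower $\{F'_n\}_{n\ge0}$ over $\f_{\ell^2}$ such that
\[g(F_n')=2^{n+1}-7\qquad\text{and}\qquad N(F'_n)\ge(\ell-1)(2^{n+1}-8)\qquad\text{for }n\ge3.\]
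In particular this tower is optimal. For $p=2$ it is the tower $\HH$ over $\f_4$.
\end{teo}
\begin{proof}
If $p=2$ then $w_0=c_0=1$, the equation \eqref{eqlift} is \eqref{eqH}, and Theorem \ref{main1} applies. Suppose that $p$ is odd. Let $\gl$ be the kernel of the map $\Z[w]\to\f_\ell$ sending $w$ to $w_0$. Let $R$ be the valuation ring of $L_\gl$ and let $R'$ be its unramified quadratic extension.

The smooth curve $\YY_2$ has genus zero, so it is isomorphic to $\PP^1_R$. The involution $\sigma$ is not trivial on the special fiber and $p$ is odd, so its fixed points form two disjoint sections over $R'$. The map $\rho$ cannot fix the reductions of both sections, because $S_3$ acts faithfully on $\overline Y_2$ and is not abelian. Let $\xi$ be one of them whose reduction is moved by $\rho$. Then $\xi$, $\rho\xi$ and $\sigma\rho\xi$ are disjoint sections, and the coordinate $x$ which sends them to $\infty$, $1$ and $0$ is a standard coordinate on $\YY_2$ over $R'$.

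Now $t=x^2-x$ is a coordinate on $\YY_1$ over $R'$, so $W\in PGL_2(R')$. The matrix of \eqref{eqW} represents $W$ and its determinant $2-w$ is a unit. Hence it belongs to $GL_2(R')$, and in particular $c\in R'$. We may assume that $c$ reduces to $c_0$. For $p=3$ this is automatic, because \eqref{eqc} becomes linear. For $p\ge5$ the function $(x-2)/(2x-1)$ is another standard coordinate over $R'$, and it gives the other root.

By Proposition \ref{red}(iii), $F'_n$ is the function field of $\overline Y_{n+2}$ over $\f_{\ell^2}$. Its genus is that of $Y_{n+2}$, which is $2^{n+1}-7$ for $n\ge3$ by Theorems \ref{main1} and \ref{main2}. The bound for $N(F_n')$ is Corollary \ref{ihara}.
\end{proof}

For example, $p=11$ and $(w_0,c_0)=(8,5)$ give the optimal tower over $\f_{121}$ defined by
\[y^2-y=-\frac{x^2-x+1}{x^2-3x+1}.\]

\begin{thebibliography}{CNT}

\bibitem[B]{B} P. Beelen, \emph{A survey on recursive towers and Ihara's constant}, arXiv:2203.03310.

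\bibitem[BGS]{BGS} P. Beelen, A. Garcia and H. Stichtenoth, \emph{Towards a classification of recursive towers of function fields over finite fields}, Finite Fields Appl., 12 (2006), 56--77.

\bibitem[C]{C} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math., 59 (1986), 151--230.

\bibitem[CNT]{CNT} M. Chara, H. Navarro and R. Toledano, \emph{A problem of Beelen, Garcia and Stichtenoth on an Artin-Schreier tower in characteristic two}, arXiv:1611.07458.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES, 36 (1969), 75--109.

\bibitem[E1]{E1} N. D. Elkies, \emph{Explicit modular towers}, Proc. 35th Allerton Conference on Communication, Control and Computing (1997), 23--32, arXiv:math/0103107.

\bibitem[E2]{E2} N. D. Elkies, \emph{Explicit towers of Drinfeld modular curves}, European Congress of Mathematics, Vol. II, Progr. Math., 202, Birkh\"auser, Basel, (2001), 189--198.

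\bibitem[H]{H} T. Hasegawa, \emph{An explicit Shimura tower of function fields over a number field: an application of Takeuchi's list}, arXiv:1701.07551.

\bibitem[I]{I} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math., 28 (1981), 721--724.

\bibitem[JL]{JL} H. Jacquet and R. P. Langlands, \emph{Automorphic forms on $GL(2)$}, Lecture Notes in Math., 114, Springer, Berlin, 1970.

\bibitem[KM]{KM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud., 108, Princeton University Press, 1985.

\bibitem[M]{M} Y. Morita, \emph{Reduction modulo $\mathfrak P$ of Shimura curves}, Hokkaido Math. J., 10 (1981), 209--238.

\bibitem[S]{S} H. Stichtenoth, \emph{Algebraic function fields and codes}, GTM 254, Springer, Berlin, 2nd edition, 2009.

\bibitem[T]{T} M. A. Tsfasman, \emph{Some remarks on the asymptotic number of points}, Coding theory and algebraic geometry, Lecture Notes in Math., 1518, Springer, Berlin, (1992), 178--192.

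\bibitem[V]{V} J. Voight, \emph{Shimura curves of genus at most two}, Math. Comp., 78 (2009), 1155--1172.

\end{thebibliography}
\end{document}
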